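\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\bn}{\mathbf n}
\newcommand{\fd}{\mathfrak d}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Second sound in a lattice of oscillators with random collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
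\maketitle

\begin{abstract}
We study pinned lattices of oscillators, harmonic or anharmonic, whose Hamiltonian dynamics has no umklapp processes. The dynamics is perturbed by weak collisions that conserve energy and crystal momentum, and by rare momentum flips. We prove that under hyperbolic scaling, in any dimension, the temperature and the phonon drift velocity follow the nonlinear equations of phonon hydrodynamics, as long as the solution is smooth. For small amplitudes we obtain the Maxwell--Cattaneo law, so that the temperature solves a wave equation, damped by the flips.
\end{abstract}

\section{Introduction}

Heat conduction in an insulating crystal is usually diffusive. In very pure samples, however, a disturbance of the temperature can travel as a wave. This effect, called \emph{second sound}, has been observed in solid helium \cite{ack} and, more recently, in graphite \cite{hub}. Its simplest description replaces Fourier's law by the Maxwell--Cattaneo law,
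\begin{equation}\label{mc}
c_v\partial_t\vartheta+\nabla\cdot Q=0,\qquad \tau\partial_tQ+Q=-\kappa\nabla\vartheta .
\end{equation}
Here $\vartheta$ is the deviation of the temperature from equilibrium, $Q$ is the heat flux, $c_v$ the specific heat, $\kappa$ the conductivity and $\tau$ a relaxation time.

To recall the accepted explanation, take the pinned harmonic lattice on $\Z^d/N\Z^d$. Its energy and its \emph{crystal momentum} are
\begin{equation}\label{harm}
\sum_x\Big[\frac{p_x^2}{2}+\frac{\om_0^2q_x^2}{2}+\frac12\sum_{i=1}^d(q_{x+\bn_i}-q_x)^2\Big]
\quad\mbox{and}\quad
\sum_xp_xa_x,\qquad a_x^i:=\frac{q_{x-\bn_i}-q_{x+\bn_i}}2 ,
\end{equation}
where $\om_0>0$ and $\bn_1,\dots,\bn_d$ is the standard basis. A phonon with wave number $k\in[-\pi,\pi]^d$ carries the energy $\om(k)=[\om_0^2+4\sum_i\sin^2(k_i/2)]^{1/2}$ and the crystal momentum $\zeta(k)=(\sin k_1,\dots,\sin k_d)$, a periodic version of $k$. Following Peierls \cite{pei}, one divides phonon collisions into normal ones, which conserve both quantities, and umklapp ones, which conserve only the energy. If normal collisions dominate, the phonon density should relax locally to the drifting equilibrium $T/(\om(k)-u\cdot\zeta(k))$. The two balance laws then close into a hyperbolic system for the temperature $T$ and the drift velocity $u$, whose linearization is \eqref{mc}. This theory was developed in \cite{ww,st,gk,har}; see \cite{ds,dsm} for reviews. It takes the phonon gas and its Boltzmann equation as the starting point.

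Much less is known if one starts from the motion of the oscillators. For deterministic anharmonic chains the evidence is numerical. Oscillating temperature profiles were found in \cite{gs}, where it was also observed that \eqref{mc} does not fit the Fermi--Pasta--Ulam chain. Anharmonic lattices free of umklapp were constructed in \cite{ydk,odn}, and simulations show that they conduct ballistically. In the harmonic lattice without collisions each mode travels with its own group velocity, and there is no local thermal equilibrium \cite{dpst}.

Rigorous results on heat transport often model the collisions by a conservative noise. The usual noises conserve the energy and, possibly, the mechanical momentum $\sum p_x$, see \cite{bbo,bbjko}. They destroy the crystal momentum, and so act as umklapp processes. In a harmonic lattice with such a noise of fixed intensity, the temperature does not move on the hyperbolic scale \cite{bbjko}. At intensity $1/N$ one obtains a linear Boltzmann equation \cite{bos}. For an unpinned anharmonic chain one obtains the Euler equations \cite{beo}, whose waves are ordinary mechanical sound. The system \eqref{mc} is known to describe independent random flights \cite{kac,mst}. We know of no rigorous derivation of second sound from a lattice of oscillators, with or without noise.

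In this article we give such a derivation for a stochastic dynamics. At rate $\ga_N$ the momenta in a cube of side three undergo a random rotation that preserves $\sum p_x^2$ and $\sum p_xa_x$. These are the normal collisions. In one dimension they are a variant of the three-site noise of \cite{bbo}, with the axis of rotation $(1,1,1)$ replaced by $(a_{x-1},a_x,a_{x+1})$. This makes the dynamics nonlinear even for \eqref{harm}. In addition, each momentum changes sign at rate $\si/(2N)$, where $\si\ge0$. These are the umklapp collisions. We assume only that
\begin{equation}\label{window}
0<\ga_N\le1,\qquad N\ga_N\to\infty .
\end{equation}
Thus the time $N$ needed to cross the sample is much longer than the time between normal collisions, and at most comparable with the time between flips. This is the window in which second sound is predicted in \cite{gk}.

We prove in Theorem \ref{thm1} that local equilibrium persists on space and time scales of order $N$, with parameters that solve a symmetric hyperbolic system. For the lattice \eqref{harm} this system reads
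\begin{equation}\label{euler0}
\partial_t(T+u\cdot Gu)+\nabla\cdot(Gu)=0,\qquad
\partial_t(Gu)+\nabla\cdot G=-\si Gu,
\end{equation}
where, with $dk$ the normalized Lebesgue measure on $[-\pi,\pi]^d$,
\begin{equation}\label{G0}
G=G(T,u)=T\int\frac{\zeta(k)\otimes\zeta(k)}{\om^2(k)-(u\cdot\zeta(k))^2}\,dk .
\end{equation}
The profiles need not be close to constants. When they are, Theorem \ref{thm2} gives \eqref{mc}, that is,
\begin{equation}\label{tele}
\partial_t^2\vartheta+\si\partial_t\vartheta=c_2^2\Delta\vartheta,\qquad c_2^2=\frac1d\int|\nabla\om(k)|^2dk .
\end{equation}
This is the analogue of the classical value $c/\sqrt3$ for phonons of constant speed $c$ in three dimensions \cite{ww}. A pinned lattice has no mechanical sound, so the waves in \eqref{tele} are purely thermal. Both theorems hold also for uniformly convex anharmonic lattices without umklapp, and the anharmonicity need not be small.

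The proof follows the relative entropy strategy of \cite{yau,ovy}, arranged as a weak-strong uniqueness argument for measure-valued limits, cf.\ \cite{bds}. As in \cite{ovy,ffl}, the noise determines the law of the momenta given the positions, and Hamiltonian stationarity then determines the law of the positions. Three points require new arguments. The collision surfaces depend on the positions and can degenerate. In a drifting state the momenta are correlated with the positions, and no Galilean transformation removes the drift. Finally, the flips act on the macroscopic time scale, so their entropy production has to be captured with its exact constant. We do not treat purely deterministic dynamics, unpinned lattices, or solutions with shocks.

Section \ref{sec2} defines the model and its equilibrium states. The results are stated in Section \ref{sec3} and proved in Sections \ref{sec4} and \ref{sec5}. The equilibrium facts that we need are proved in Appendix \ref{app}.

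\section{Preliminaries}\label{sec2}

\subsection{Lattices without umklapp}

Let $\langle x\rangle=(1+|x|^2)^{1/2}$ and let $\Om$ be the Hilbert space of configurations $z=(q,p):\Z^d\to\R^2$ with
$$
\|z\|^2:=\sum_x\langle x\rangle^{-d-1}|z_x|^2<\infty .
$$
We put $(\tau_xz)_v=z_{x+v}$ and $F_x=F\circ\tau_x$ for a function $F$ on $\Om$. A probability measure $\nu$ on $\Om$ is \emph{homogeneous} if it is translation invariant and $\nu(|z_0|^2)<\infty$. Let
$$
\La_\ell=\Z^d\cap(-\ell/2,\ell/2]^d,\qquad [F]_\ell=\ell^{-d}\sum_{x\in\La_\ell}F_x .
$$
The space $\Om_N\subset\Om$ of $N$-periodic configurations is identified with $(\R^2)^{\La_N}$, and its Euclidean norm is denoted by $|z|$.

We call a continuous $F:\Om\to\R$ \emph{regular} if it has continuous partial derivatives of all orders and
\begin{equation}\label{reg}
|\partial_{x_1}\cdots\partial_{x_n}F(z)|\le C_{n,m}(1+\|z\|)\prod_{i=1}^n\langle x_i\rangle^{-m},\qquad n,m\ge1 .
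\end{equation}
Here $\partial_x$ stands for either $\partial_{q_x}$ or $\partial_{p_x}$. In that case $|F|\le C(1+\|z\|^2)$ and
\begin{equation}\label{lip}
|F(z)-F(z')|\le C_m(1+\|z\|+\|z'\|)\sum_x\langle x\rangle^{-m}|z_x-z'_x| .
\end{equation}
Let $z^\ell\in\Om_\ell$ coincide with $z$ on $\La_\ell$. If $x\in\La_\ell$ is at distance $r$ from the complement of $\La_\ell$, then \eqref{lip} gives $|F_x(z)-F_x(z^\ell)|\le Cr^{-2}(1+\|\tau_xz\|^2+\|\tau_xz^\ell\|^2)$. Summing over $x$ we obtain
\begin{equation}\label{per}
\big|[F]_\ell(z)-[F]_\ell(z^\ell)\big|\le\sum_x\epsilon^\ell_x(1+|z_x|^2),\qquad
0\le\epsilon_x^\ell\le C_\ell\langle x\rangle^{-d-1},\qquad\sum_x\epsilon^\ell_x\le\frac C\ell .
\end{equation}

A \emph{divergence} is a function of the form $\dv J=\sum_{i=1}^d(J^i-J^i_{-\bn_i})$ with regular $J^i$. Suppose that $F^x$, $x\in\Z^d$, are regular, and that $F^x(0)$ and the constants in \eqref{reg} decay rapidly in $x$, that is, faster than any power. Telescoping along lattice paths shows that
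\begin{equation}\label{tel}
\sum_x(F^x-F^x\circ\tau_{-x})=\dv J,\qquad\mbox{with }\ \nu(J^i)=\sum_xx_i\,\nu(F^x)\ \mbox{ for homogeneous }\nu .
\end{equation}

The lattice is specified by a potential energy density $U=U(q)$ and by discrete derivatives $(D_jq)_x=\sum_v\alpha^j_vq_{x+v}$, $j=1,\dots,d$. Our hypotheses are:
\begin{itemize}
\item[a1)] $U$ is regular, and for $n\ge2$ it satisfies \eqref{reg} without the factor $1+\|z\|$;
\item[a2)] the Hessian of $\sum_{x\in\La_N}U_x$, as a function of the $N$-periodic $q$, is bounded below by a positive constant independent of $N$;
\item[a3)] the kernels $\alpha^j$ are real, odd and rapidly decaying, $\sum_vv_i\alpha^j_v=\delta_{ij}$, and $\sum_x(D_jq)_x\partial_{q_x}U$ is a divergence for each $j$.
\end{itemize}
Condition a3) expresses the absence of umklapp: the energy is invariant under the continuous translations generated by the $D_j$. Note that if $b,b'$ are convolutions of $q$ or $p$ with rapidly decaying kernels, then by \eqref{tel}
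\begin{equation}\label{leib}
b_0(D_jb')_0+(D_jb)_0b'_0=\sum_x\alpha^j_x(b_0b'_x-b_{-x}b'_0)\quad\mbox{is a divergence.}
\end{equation}

\noindent{\bf Example 1.} The lattice \eqref{harm} corresponds to $U=\frac12q_0((\om_0^2-\Delta)q)_0$, with $\Delta$ the lattice Laplacian, and to the symmetric differences $D_j$. By \eqref{leib}, this $U$ satisfies the last requirement in a3) for any odd, rapidly decaying kernels.

\medskip
\noindent{\bf Example 2.} Let $\chi:\R^d\to\R^n$ be a Schwartz function whose Fourier transform is supported in $[-k_0,k_0]^d$, where $0<k_0<\pi$, and let $\phi_q(y)=\sum_x\chi(y-x)q_x$. Add to the potential of Example 1 the term
$$
\int_{[0,1]^d}V(\phi_q(y))\,dy,
$$
where $V$ is smooth and convex, with bounded derivatives of each order $\ge2$. Let $D_j$ have the symbol $i\zeta_0(k_j)$, where $\zeta_0$ is smooth, odd, $2\pi$-periodic, nonnegative on $[0,\pi]$ and equal to $k$ on $[-k_0,k_0]$. Poisson summation gives $\phi_{D_jq}=\partial_{y_j}\phi_q$. The derivative of the new term along $D_jq$ is therefore $\int_{[0,1]^d}\partial_{y_j}[V(\phi_q)]dy$, which is a divergence. Hence a1)--a3) hold. Removing umklapp by a continuous translation symmetry is also the principle behind the lattices of \cite{ydk,odn}.

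\medskip
We set $a^j_x=-(D_jq)_x$ and $U'=\sum_x\partial_{q_0}U_x$. The Liouville operator and the conserved densities are
$$
A=\sum_x(p_x\partial_{q_x}-U'_x\partial_{p_x}),\qquad g=(e,P),\qquad e=\tfrac12p_0^2+U,\qquad P=p_0a_0\in\R^d .
$$
The function $-Ae$ has the form \eqref{tel} with $F^x=p_0\partial_{q_0}U_x$. Next, \eqref{tel} with $F^x=a^j_0\partial_{q_0}U_x$, together with a3), shows that
\begin{equation}\label{aU}
a_0^jU'\quad\mbox{is a divergence.}
\end{equation}
Since $AP^j=-a_0^jU'-p_0(D_jp)_0$, we conclude, using \eqref{leib}, that
\begin{equation}\label{cons}
Ag=-\dv J
\end{equation}
for some regular currents $J^i=(J^i_e,J^i_P)$ with values in $\R^{1+d}$. By construction $J_e$ is odd and $J_P$ is even in $p$.

\subsection{Random collisions}

For a finite $\La\subset\Z^d$ let
$$
E_\La(q)=\Big\{v\in\R^\La:\ \sum_{x\in\La}v_xa_x=0\Big\}.
$$
We let $SO(E_\La(q))$ act on the momenta in $\La$, fixing the orthogonal complement of $E_\La(q)$. This action preserves $\sum_\La p_x^2$ and $\sum_\La p_xa_x$. Put $B_x=x+\{-1,0,1\}^d$, and let $\Gamma_xF$ be the average of $F$ over the action of $SO(E_{B_x}(q))$ with respect to Haar measure. Denote by $R_x$ the change of sign of $p_x$, acting on functions or on measures.

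For $N\ge3$ we consider the Markov process $z^N(t)$ on $\Om_N$ whose generator, in macroscopic time, is
\begin{equation}\label{gen}
L_N=NA+N\ga_N\sum_{x\in\La_N}(\Gamma_x-I)+\frac\si2\sum_{x\in\La_N}(R_x-I).
\end{equation}
On $\Om_N$ all sites are understood modulo $N$. The process is well defined, because the forces are globally Lipschitz and the jump rates are bounded. It conserves $\sum_{\La_N}e_x$ and, if $\si=0$, also $\sum_{\La_N}P_x$. It preserves Lebesgue measure, with respect to which $\Gamma_x$ is an orthogonal projection.

\subsection{Drifting Gibbs states}

For $T>0$ and $u\in\R^d$ put $\la=(1/T,-u/T)$. On $\Om_N$ we have
$$
W_N^\la:=\sum_{x\in\La_N}\la\cdot g_x=\frac1T\sum_{x\in\La_N}\Big[\frac12(p_x-u\cdot a_x)^2+U_x-\frac12(u\cdot a_x)^2\Big].
$$
Let $\cV$ be the set of $u$ for which $U-\frac12(u\cdot a_0)^2$ still satisfies a2). It is an open, convex, symmetric neighborhood of $0$. In Example 1 it is given by Landau's condition $\max_k|u\cdot\zeta(k)|/\om(k)<1$. The set $\cO$ of $\la$ with $u\in\cV$ is an open convex cone. Uniformly in $N$, and locally uniformly in $\la\in\cO$,
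\begin{equation}\label{coer}
cI\le\nabla^2W_N^\la\le CI,\qquad c|z|^2-CN^d\le W_N^\la(z)\le C|z|^2+CN^d .
\end{equation}
Let $\mu^N_\la$ be the probability measure proportional to $e^{-W_N^\la}dz$, and let $\Phi_N(\la)=N^{-d}\log\int e^{-W_N^\la}dz$.

We denote relative entropy by $H(\cdot|\cdot)$ and the entropy of a density by $S(f)=-\int f\log f$, with $S=-\infty$ for a law that has no density. If $\nu$ is homogeneous and $\nu^\ell$ is the law of $z^\ell$, the limit $s(\nu)=\lim_\ell\ell^{-d}S(\nu^\ell)$ exists in $[-\infty,\infty)$. Moreover, if $\nu$ is a mixture of homogeneous measures, then $s(\nu)$ is the corresponding average of their entropies. Both facts follow from Theorems 15.12 and 15.20 of \cite{geo}, applied with a Gaussian reference measure.

\begin{prop}\label{prop-eq}
The following statements hold for $\la\in\cO$, with locally uniform constants.
\begin{itemize}
\item[(i)] The measures $\mu^N_\la$ converge weakly to a homogeneous measure $\mu_\la$. Under $\mu_\la$ we have $p_x=u\cdot a_x+\sqrt T\xi_x$, where the $\xi_x$ are independent standard Gaussians, independent of $q$. If $F$ is regular, then $[F]_\ell\to\mu_\la(F)$ in $L^2(\mu_\la)$. The functions $\mu^N_\la(F)$ and $\Phi_N(\la)$ converge in $C^\infty_{\rm loc}(\cO)$, to $\mu_\la(F)$ and to a function $\Phi(\la)$, respectively.
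\item[(ii)] Let $w(\la)=\mu_\la(g)$, $j^i(\la)=\mu_\la(J^i)$ and $G(\la)=\mu_\la(a_0\otimes a_0)$. Then $w=-\nabla\Phi$, the matrices $\nabla^2\Phi$ and $G$ are positive definite, and the Jacobian matrices $\nabla j^i$ are symmetric.
\item[(iii)] For homogeneous $\nu$ put $h(\nu|\la)=\la\cdot\nu(g)+\Phi(\la)-s(\nu)$. Then $h(\nu|\la)\ge0$, $h(\mu_\la|\la)=0$, and for regular $F$
\begin{equation}\label{tal}
|\nu(F)-\mu_\la(F)|\le C_F\big(h(\nu|\la)^{1/2}+h(\nu|\la)\big).
\end{equation}
\item[(iv)] The measure $\mu_\la$ is the only homogeneous $\nu$ such that
\begin{equation}\label{ibp}
\nu(\partial_xF)=\nu(F\,\partial_xW^\la),\qquad \partial_xW^\la:=\sum_v\la\cdot\partial_xg_v,
\end{equation}
for all smooth $F$ of finitely many coordinates, bounded together with all their derivatives.
\end{itemize}
\end{prop}
We defer the proof to Appendix \ref{app}.

\section{Convergence to phonon hydrodynamics}\label{sec3}

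\subsection{Profiles of arbitrary amplitude}

Write $w=(\cE,\cP)$, so that $\cP=Gu$, and let $\Pi(\cE,\cP)=(0,\cP)$. The equations of phonon hydrodynamics on $\T^d=\R^d/\Z^d$ are
\begin{equation}\label{euler}
\partial_tw(\la)+\sum_{i=1}^d\partial_{y_i}j^i(\la)=-\si\,\Pi w(\la).
\end{equation}
By Proposition \ref{prop-eq}(ii) this is a symmetric hyperbolic system for $\la$. Hence any smooth initial profile with values in $\cO$ gives rise to a unique smooth solution on some time interval, see Chapter 2 of \cite{maj}.

We say that probability densities $f^N$ on $\Om_N$, with finite second moments, are in \emph{local equilibrium} with a continuous profile $\la:\T^d\to\cO$ if
\begin{equation}\label{le1}
\lim_{N\to\infty}\frac1{N^d}\sum_{x\in\La_N}\varphi\Big(\frac xN\Big)\int g_xf^Ndz=\int_{\T^d}\varphi(y)\,w(\la(y))\,dy,\qquad\varphi\in C(\T^d),
\end{equation}
and
\begin{equation}\label{le2}
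\lim_{N\to\infty}N^{-d}S(f^N)=\int_{\T^d}s(\mu_{\la(y)})\,dy .
\end{equation}
Such densities exist for every profile. Indeed, cover all but $o(N^d)$ sites by disjoint cubes of side $\ell_N$, where $1\ll\ell_N\ll N$. Sample the cubes independently, the one at macroscopic position $y$ from $\mu^{\ell_N}_{\la(y)}$, and put standard Gaussians on the remaining sites. Then \eqref{le1} and \eqref{le2} follow from \eqref{per} and Proposition \ref{prop-eq}.

Let $f^N_t$ be the density of $z^N(t)$. Our main result is the following.

\begin{thm}\label{thm1}
Assume a1)--a3) and \eqref{window}, and let $d\ge1$, $\si\ge0$. Let $\la:[0,t_*]\times\T^d\to\cO$ be a $C^2$ solution of \eqref{euler}, and let $f_0^N$ be in local equilibrium with the profile $\la(0,\cdot)$. Then, for every $t\in[0,t_*]$, the densities $f^N_t$ are in local equilibrium with the profile $\la(t,\cdot)$. Moreover, for every regular $F$ and every $\varphi\in C(\T^d)$,
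\begin{equation}\label{lln}
\lim_{N\to\infty}\E\bigg|\frac1{N^d}\sum_{x\in\La_N}\varphi\Big(\frac xN\Big)F_x(z^N(t))-\int_{\T^d}\varphi(y)\,\mu_{\la(t,y)}(F)\,dy\bigg|=0 .
\end{equation}
\end{thm}

\noindent{\bf Remark 1.} The functions $w$ and $j^i$ are determined by $U$ and the $D_j$. The rate $\ga_N$ does not appear in the limit.

\medskip
\noindent{\bf Remark 2.} In Example 1 the field $q$ is Gaussian under $\mu_\la$, with spectral density $T/(\om^2-(u\cdot\zeta)^2)$. This gives \eqref{G0} and $\cE=T+u\cdot Gu$. By \eqref{tel}, writing $\la=(\beta,b)$,
$$
j_e=\cP=\int\frac{\zeta}{\beta\om+b\cdot\zeta}\,dk .
$$
The symmetry of $\nabla j^i$ means in particular that $\partial_\beta j^i_P=\nabla_bj^i_e$. Integrating from $\beta=\infty$, where $j_P$ vanishes, we get $j_P=G$. Thus \eqref{euler} reduces to \eqref{euler0}.

\subsection{Small perturbations of equilibrium}

Fix $T_*>0$ and evaluate at $(T,u)=(T_*,0)$ the quantities
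$$
c_v=\partial_T\cE>0,\qquad K_{il}=\partial_{u_l}j^i_e,\qquad \cC=\frac{KG^{-1}K^{\sf T}}{c_vT_*}.
$$
Given smooth $\vartheta_0:\T^d\to\R$ and $v_0:\T^d\to\R^d$, let $(\vartheta,Q)$ solve the Maxwell--Cattaneo system
\begin{equation}\label{mc2}
c_v\partial_t\vartheta+\nabla\cdot Q=0,\qquad\partial_tQ+\si Q=-c_v\,\cC\nabla\vartheta,\qquad(\vartheta,Q)(0)=(\vartheta_0,Kv_0).
\end{equation}
In particular, $\partial_t^2\vartheta+\si\partial_t\vartheta=\nabla\cdot(\cC\nabla\vartheta)$.

\begin{thm}\label{thm2}
Assume a1)--a3) and \eqref{window}. Let $f^N_0$ be in local equilibrium with the profile $T=T_*+\delta\vartheta_0$, $u=\delta v_0$.

(i) For any $t_*>0$ there are $\delta_0,C>0$ such that for $0<\delta<\delta_0$ the solution of \eqref{euler} is smooth on $[0,t_*]$ and
$$
\limsup_{N\to\infty}\E\bigg|\frac1{N^d}\sum_{x\in\La_N}\varphi\Big(\frac xN\Big)\big(p^N_x(t)\big)^2-\int_{\T^d}\varphi(y)\,[T_*+\delta\vartheta(t,y)]\,dy\bigg|\le C\delta^2\|\varphi\|_\infty
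$$
for all $t\le t_*$ and $\varphi\in C(\T^d)$. The same bound holds with the energy current $J_{e,x}$ in place of $p_x^2$ and $\delta Q$ in place of $T_*+\delta\vartheta$.

(ii) If $\si>0$ and $K$ is invertible, then for all sufficiently small $\delta$ the solution of \eqref{euler} is global and smooth, and \eqref{lln} holds for every $t\ge0$.
\end{thm}

\noindent{\bf Remark 3.} The speed of second sound is positive in every direction exactly when $K$ is invertible. In Example 1 we have $c_v=1$, $K=G$ and $\zeta=\om\nabla\om$, which gives \eqref{tele}. In Example 2 with $V=0$, the matrix $K$ is diagonal, with entries $T_*\int\om^{-2}\zeta_0(k_i)\sin k_i\,dk>0$. For the potential $\varepsilon V$ the matrix $K$ is continuous in $\varepsilon$, because $\varepsilon$ can be treated as one more parameter in Section \ref{appA1}. It is therefore invertible at least for small $\varepsilon$.

\section{Proof of Theorem \ref{thm1}}\label{sec4}

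We first outline the argument. The distance from local equilibrium is measured by
\begin{equation}\label{FN}
\cF_N(t)=\frac1{N^d}\sum_{x\in\La_N}\la\Big(t,\frac xN\Big)\cdot\E g_x(z^N(t))+\int_{\T^d}\Phi(\la(t,y))\,dy-S_N(t),\qquad S_N(t):=\frac{S(f^N_t)}{N^d}.
\end{equation}
Both $\cF_N$ and its increments can be estimated in terms of the limiting laws $\nu_{t,y}$ of the configuration seen from a macroscopic point $(t,y)$. Because $N\ga_N\to\infty$, these laws are invariant under the normal collisions, and also stationary for $A$. We show that those components of $\nu_{t,y}$ that are close to $\mu_{\la(t,y)}$ are drifting Gibbs states. For them, equation \eqref{euler} cancels the first order term in the increment of $\cF_N$. For the other components it suffices that the currents are bounded by the energy. Gronwall's inequality then yields the following.

\begin{prop}\label{prop-main}
For every $t\in[0,t_*]$ we have $\lim_{N\to\infty}\cF_N(t)=0$.
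\end{prop}

Four lemmas prepare the proof. Constants may depend on the solution $\la$, whose range is a compact subset of $\cO$. Conservation of energy, \eqref{le1} and \eqref{coer} give
\begin{equation}\label{energy}
\sup_{t\ge0}\E|z^N(t)|^2\le CN^d .
\end{equation}

\begin{lm}\label{lm1}
For $t_1\ge0$ and all large $N$,
\begin{equation}\label{prod}
S_N(t_1)-S_N(0)\ge\frac1{N^d}\sum_{x\in\La_N}\int_0^{t_1}\Big\{N\ga_N\|f^N_t-\Gamma_xf^N_t\|_{L^1}^2+\frac\si2H(f^N_t|R_xf^N_t)\Big\}dt .
\end{equation}
Moreover, $S_N$ and $\cF_N$ are bounded on $[0,t_*]$, uniformly in large $N$.
\end{lm}

\begin{proof}
Let $\log_n$ be the logarithm truncated to the range $[-n,n]$, and let $\eta_n(r)=\int_0^r\log_n r'\,dr'$. The Hamiltonian flow preserves Lebesgue measure and the jump operators are bounded on $L^1$. Hence, with $f=f^N_t$,
\begin{align*}
-\frac d{dt}\int\eta_n(f)={}&N\ga_N\sum_x\int(f-\Gamma_xf)(\log_nf-\log_n\Gamma_xf)\\
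&+\frac\si4\sum_x\int(f-R_xf)(\log_nf-\log_nR_xf).
\end{align*}
Here we used that $\log_n\Gamma_xf$ is invariant under $\Gamma_x$. Integrate in time and let $n\to\infty$. Monotone convergence applies on both sides, since the negative part of $f\log f$ is integrable by \eqref{energy}. The last integral tends to $2H(f|R_xf)$, and Pinsker's inequality gives \eqref{prod}. Finally, $S_N(t)\ge S_N(0)\ge-C$ by \eqref{le2}, while $S_N(t)\le C$ by \eqref{energy}.
\end{proof}

We now introduce the local statistics. Let $t_1\in[0,t_*]$ and let $\rho$ be either Lebesgue measure on $[0,t_1]$ or the unit mass at $t_1$. Define a measure $M_N$ on $[0,t_*]\times\T^d\times\Om$ by
$$
\int\Psi\,dM_N=\int\frac1{N^d}\sum_{x\in\La_N}\E\Psi\Big(t,\frac xN,\tau_xz^N(t)\Big)\rho(dt).
$$
The integral $\int|z_x|^2dM_N$ is bounded and independent of $x$. The sets $\{\sum_x\langle x\rangle^{-d-1/2}|z_x|^2\le r\}$ are compact in $\Om$, so $(M_N)$ is tight. Thus any subsequence has a further subsequence along which
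\begin{equation}\label{sub}
M_N\to M=\rho(dt)\,dy\,\nu_{t,y}(dz)\ \mbox{ weakly},\qquad\int|z_0|^2dM_N\to\int|z_0|^2dM+\fd
\end{equation}
for some $\fd\ge0$. A unit shift of $x$ changes $y$ by $1/N$, so almost every $\nu_{t,y}$ is homogeneous. The number $\fd$ measures a possible concentration of energy. Suppose that $\Psi$ is continuous $M$-almost everywhere and $|\Psi|\le C_0(1+\|z\|^2)$. Applying lower semicontinuity to the nonnegative functions $C_0(1+\|z\|^2)\pm\Psi$, we get
\begin{equation}\label{defect}
\limsup_N\Big|\int\Psi\,dM_N-\int\Psi\,dM\Big|\le CC_0\fd .
\end{equation}

\begin{lm}\label{lm2}
There is $c>0$ such that, along a subsequence satisfying \eqref{sub},
$$
\liminf_N\int\cF_N\,d\rho\ge\iint h(\nu_{t,y}|\la(t,y))\,dy\,\rho(dt)+c\,\fd .
$$
\end{lm}

\begin{proof}
By \eqref{coer}, applied to $z^\ell$, and by \eqref{per}, the continuous function
$$
\la(t,y)\cdot[g]_\ell-c\,[\,|z_0|^2]_\ell+\sum_x\epsilon^\ell_x|z_x|^2+C
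$$
is nonnegative for suitable weights with $\sum_x\epsilon_x^\ell\le C/\ell$. Its integral is lower semicontinuous under weak convergence. Replacing $[g]_\ell$ by $g$ changes its $M_N$-integral by $o(1)$ and does not change its $M$-integral. Letting $N\to\infty$ and then $\ell\to\infty$, we obtain
\begin{equation}\label{low1}
\liminf_N\int\la\cdot g\,dM_N\ge\int\la\cdot g\,dM+c\,\fd .
\end{equation}

Each site of the torus lies in exactly $\ell^d$ translates of $\La_\ell$. By Shearer's inequality, $\ell^dS(f^N_t)$ is at most the sum of the entropies of the marginals on these translates. Let $M_N^\ell$ be the marginal of $M_N$ in the variables $(t,y,z^\ell)$, let $\bar M_N$ be its marginal in $(t,y)$, and let $\mathcal N_r$ be the centered Gaussian law on $\Om_\ell$ with covariance $rI$. Then
$$
\int S_N\,d\rho\le-\ell^{-d}H(M_N^\ell|\bar M_N\otimes\mathcal N_r)+\int\Big(\frac{|z_0|^2}{2r}+\log(2\pi r)\Big)dM_N .
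$$
Relative entropy is jointly lower semicontinuous, so
$$
\limsup_N\int S_N\,d\rho\le\iint\ell^{-d}S(\nu_{t,y}^\ell)\,dy\,\rho(dt)+\frac{\fd}{2r}.
$$
Let $r\to\infty$ and then $\ell\to\infty$. Fatou's lemma applies because $\ell^{-d}S(\nu^\ell)\le C+\nu(|z_0|^2)$. Thus the left side is at most $\iint s(\nu_{t,y})\,dy\,\rho(dt)$. Together with \eqref{low1} this proves the lemma.
\end{proof}

Let $\cT$ be the class of smooth functions of finitely many of the variables $q_x,p_x,a^j_x$ that are bounded together with all their derivatives. For $F\in\cT$ the function $AF$ is continuous and $|AF|\le C(1+\|z\|)$.

\begin{lm}\label{lm3}
Let $\rho$ be Lebesgue measure on $[0,t_1]$. For almost every $(t,y)$ the measure $\nu=\nu_{t,y}$ has the following properties:
\begin{itemize}
\item[i)] almost surely, for all $x$ and $i$, the vectors $a_v$, $v\in B_x\cap B_{x+\bn_i}$, span $\R^d$;
\item[ii)] $\nu$ is invariant under every $\Gamma_x$;
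\item[iii)] $\nu(AF)=0$ for all $F\in\cT$.
\end{itemize}
\end{lm}

\begin{proof}
By homogeneity we may take $x=0$ in i) and ii).

i) Let $b=(b^1,\dots,b^n)$ be an $\ell^2$-orthonormal basis of the span of the linear forms $a^j_v$, with $1\le j\le d$ and $v\in B_0\cap B_{\bn_i}$. The vectors $a_v$ fail to span $\R^d$ exactly when $\det\sum_va_v\otimes a_v$, a polynomial in $b$, vanishes. This polynomial is not identically zero. Indeed, the forms are defined on polynomially growing sequences, and for $q_v=-|v|^2/2$ condition a3) gives $a_v=v$. Moreover, $B_0\cap B_{\bn_i}$ contains $\bn_1,\dots,\bn_d$. It is therefore enough to prove that the law of $b$ under $M$ is absolutely continuous.

Let $\mathcal N$ be the standard Gaussian measure on $\Om_N$. By \eqref{energy} and Lemma \ref{lm1}, $H(f^N_t|\mathcal N)\le CN^d$. The coefficients of $b$ decay rapidly. Hence there is an $r$ with the following property. If $N\ge r$ and the points of $Y\subset\La_N$ are at periodic distance at least $r$ from each other, then the covariance of $(b\circ\tau_x)_{x\in Y}$ under $\mathcal N$ lies between $I/2$ and $2I$. The density of this Gaussian vector is then at most $e^{-|\cdot|^2/4}$.

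Let $O\subset\R^n$ be open, with $\delta:=\int_Oe^{-|b|^2/4}db\in(0,1)$. Under $\mathcal N$, the probability that $b\circ\tau_x\in O$ at $m$ given points of $Y$ is at most $\delta^m$. Let $X$ be the number of such points in $Y$. Expanding the product, we get
$$
\mathcal N(\delta^{-X})\le\mathcal N\Big(\prod_{x\in Y}\big(1+\delta^{-1}1_O(b\circ\tau_x)\big)\Big)\le2^{|Y|}.
$$
The entropy inequality gives $\E X(z^N(t))\le CN^d/\log(1/\delta)$. Choose $|Y|\ge(N/2r)^d$ and average over the translates of $Y$. We obtain $M_N(b\in O)\le Cr^d/\log(1/\delta)$, and the same bound holds for $M$ because $O$ is open. A Lebesgue null set is contained in open sets with arbitrarily small $\delta$, and i) follows.

ii) If $F\in\cT$, $\varphi$ is bounded and $v$ is fixed, then Lemma \ref{lm1} and the Cauchy--Schwarz inequality give, for large $N$,
\begin{equation}\label{gam}
\Big|\int\varphi(t,y)(\Gamma_vF-F)\,dM_N\Big|\le\frac C{N^d}\sum_x\int_0^{t_1}\|f^N_t-\Gamma_xf^N_t\|_{L^1}dt\le\frac C{\sqrt{N\ga_N}} .
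\end{equation}
The function $\Gamma_0F$ is continuous wherever the $a_v$, $v\in B_0$, span $\R^d$, hence $M$-almost everywhere. For continuous $\varphi$ we can thus pass to the limit, and $\nu_{t,y}(\Gamma_0F)=\nu_{t,y}(F)$ almost everywhere.

iii) Let $\varphi$ be smooth and supported in $(0,t_1)\times\T^d$. Apply Dynkin's formula to $N^{-d-1}\sum_x\varphi(t,x/N)F_x$. Since $F$ depends on finitely many momenta, the normal collisions contribute a fixed finite number of terms of the form \eqref{gam}, multiplied by $\ga_N\le1$. The flips and $\partial_t\varphi$ contribute $O(1/N)$. Hence $\int\varphi\,AF\,dM_N\to0$. As $AF$ grows linearly, it is uniformly integrable, and $\nu_{t,y}(AF)=0$ almost everywhere.

The exceptional sets can be chosen independent of $F$. Indeed, $\cT$ has a countable subset that approximates every element, with its first derivatives, boundedly and pointwise.
\end{proof}

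The next lemma is the central step. Let $\theta=(p_0^2,\,p_0a_0,\,a_0\otimes a_0)$, and put
$$
\Theta=(\Theta^{pp},\Theta^{pa},\Theta^{aa})=\lim_{\ell\to\infty}[\theta]_\ell
$$
if the limit exists, and $\Theta=0$ otherwise. For homogeneous $\nu$ the ergodic theorem shows that the limit exists almost surely and in $L^1$, and equals the conditional expectation of $\theta$ given the translation invariant events. The conditional laws $\nu^\Theta$ of $\nu$ given $\Theta$ are homogeneous, and $\nu^\Theta(\theta)=\Theta$. When $\Theta^{aa}$ is invertible we define
\begin{equation}\label{Tu}
u(\Theta)=(\Theta^{aa})^{-1}\Theta^{pa},\qquad T(\Theta)=\Theta^{pp}-u(\Theta)\cdot\Theta^{pa}.
\end{equation}
By Proposition \ref{prop-eq}(i), these formulas applied to $\mu_\la(\theta)$ return the parameters of $\la$.

\begin{lm}\label{lm4}
Let $\nu$ be homogeneous and satisfy i)--iii) of Lemma \ref{lm3}. Then $\Theta^{aa}$ is almost surely invertible. For almost every $\Theta$ such that $T=T(\Theta)>0$ and $u=u(\Theta)\in\cV$, we have $\nu^\Theta=\mu_{(1/T,-u/T)}$.
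\end{lm}

\begin{proof}
The matrix $3^d\Theta^{aa}$ is a conditional expectation of $\sum_{v\in B_0}a_v\otimes a_v$. By i) it is almost surely positive definite.

\emph{Step 1: rotations in large cubes.} By ii), for almost every $q$ the conditional law of $p$ given $q$ is invariant under all the groups $SO(E_{B_x})$. Suppose that $\La\cap\La'$ contains one of the sets $B_x\cap B_{x+\bn_i}$, which have at least $d+1$ sites. By i), each of the spaces
$$
E_\La,\qquad E_{\La'},\qquad E_{\La\cup\La'},\qquad E_{\La\cap\La'}=E_\La\cap E_{\La'}
$$
has dimension equal to the number of its sites minus $d$. Hence $E_\La+E_{\La'}=E_{\La\cup\La'}$, and $E_\La\cap E_{\La'}$ contains a unit vector $v_*$. The Lie algebra generated by $so(E_\La)$ and $so(E_{\La'})$ contains, by linearity, $v_*\wedge v$ for all $v\in E_{\La\cup\La'}$. Since $[v_*\wedge v,v_*\wedge v']=\pm v\wedge v'$ for $v,v'\perp v_*$, it equals $so(E_{\La\cup\La'})$. Adding one cube $B_x$ at a time, we conclude that the conditional law is invariant under $SO(E_{\La_\ell})$ for every $\ell\ge3$.

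\emph{Step 2: the law of the momenta.} Let $Q_\ell$ be the orthogonal projection of $\R^{\La_\ell}$ onto $E_{\La_\ell}$, and let $u_\ell,T_\ell$ be obtained from $[\theta]_\ell$ by \eqref{Tu}. On $\La_\ell$ we have
$$
p=u_\ell\cdot a+Q_\ell p,\qquad|Q_\ell p|^2=\ell^dT_\ell .
$$
Let $\xi$ be an independent family of standard Gaussians. The rotations of Step 1 preserve $q$ and $[\theta]_\ell$. So the joint law of $q$, $[\theta]_\ell$ and $(p_x)_{x\in\La_\ell}$ does not change if the last entry is replaced by
$$
u_\ell\cdot a+\sqrt{T_\ell}\;\frac{\ell^{d/2}}{|Q_\ell\xi|}\,Q_\ell\xi .
$$
Given $q$, the variable $|Q_\ell\xi|^2$ is chi-square with $\ell^d-d$ degrees of freedom, and $(\xi-Q_\ell\xi)_x$ has variance $\ell^{-d}a_x\cdot[a_0\otimes a_0]_\ell^{-1}a_x$, which tends to $0$. Letting $\ell\to\infty$ we find that
\begin{equation}\label{law}
(q,\Theta,p)\ \mbox{ has the same law as }\ \big(q,\Theta,\ u(\Theta)\cdot a+\sqrt{T(\Theta)}\,\xi\big).
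\end{equation}

\emph{Step 3: the conditional laws are stationary.} We claim that $[A\theta]_\ell\to0$ in $L^1(\nu)$. These averages converge in $L^1$ by the ergodic theorem, so it suffices to prove convergence to $0$ in probability. Averages of a divergence tend to $0$, which by \eqref{cons} takes care of $A(p_0a_0)$. The other components are
$$
Ap_0^2=-2p_0U',\qquad A(a^i_0a^j_0)=-(D_ip)_0a^j_0-a^i_0(D_jp)_0 .
$$
Substitute \eqref{law}. Given $(q,\Theta)$, the averages of the terms containing $\xi$ are centered Gaussians, with variance at most $CT\ell^{-d}[\,|U'|^2+|a_0|^2]_\ell$. This tends to $0$. Since $D_ia^l=D_la^i$, the remaining terms are
$$
-2\sum_lu_l\,a^l_0U'\qquad\mbox{and}\qquad-\sum_lu_l\big[(D_la^i)_0a^j_0+a^i_0(D_la^j)_0\big].
$$
The coefficient of each $u_l$ is a divergence, by \eqref{aU} and \eqref{leib}. The claim follows.

Let $F\in\cT$ and let $\psi$ be smooth with compact support. Then $\psi([\theta]_\ell)F\in\cT$, because a bound on $[\theta]_\ell$ bounds $p_x$ and $a_x$ for $x\in\La_\ell$. By iii),
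$$
\nu\big(\psi([\theta]_\ell)AF\big)+\nu\big(F\,\nabla\psi([\theta]_\ell)\cdot[A\theta]_\ell\big)=0 .
$$
In the limit $\nu(\psi(\Theta)AF)=0$. Consequently, for almost every $\Theta$, we have $\nu^\Theta(AF)=0$ for all $F\in\cT$.

\emph{Step 4: the law of the positions.} Fix such a $\Theta$, with $T>0$ and $u\in\cV$. Take $F=\sin(p_0-u\cdot a_0)\,F'$, where $F'\in\cT$ depends only on $q$. Then
$$
AF=\cos(p_0-u\cdot a_0)\big[-U'+(u\cdot Dp)_0\big]F'+\sin(p_0-u\cdot a_0)\sum_xp_x\partial_{q_x}F' .
$$
Under \eqref{law} we have $(u\cdot Dp)_0=-((u\cdot D)^2q)_0+\sqrt T(u\cdot D\xi)_0$. The last term does not involve $\xi_0$, since the kernels are odd. We integrate over $\xi$, using $\E\cos(\sqrt T\xi_0)=e^{-T/2}$ and $\E[\sqrt T\xi_0\sin(\sqrt T\xi_0)]=Te^{-T/2}$. This gives
\begin{equation}\label{ibpq}
\nu^\Theta(\partial_{q_0}F')=\frac1T\,\nu^\Theta\Big(F'\big[U'+((u\cdot D)^2q)_0\big]\Big).
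\end{equation}

It remains to verify \eqref{ibp} for $\la=(1/T,-u/T)$. For $\partial_{p_x}$ it is Gaussian integration by parts. For $\partial_{q_0}$, apply \eqref{ibpq} to $F'(q)=F(q,u\cdot a+\sqrt T\xi)$ with $\xi$ fixed, and average over $\xi$. The chain rule produces the additional term $\sum_x\partial_{p_x}F\,\partial_{q_0}(u\cdot a_x)$, in which we integrate by parts in $p_x$. The result is \eqref{ibp}, because
$$
T\,\partial_{q_0}W^\la=U'+((u\cdot D)^2q)_0-\sum_x(p_x-u\cdot a_x)\,\partial_{q_0}(u\cdot a_x).
$$
Other sites follow by translation, and Proposition \ref{prop-eq}(iv) gives $\nu^\Theta=\mu_\la$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop-main}}

Lemma \ref{lm2}, with $\rho$ a unit mass, shows that $\liminf_N\cF_N(t)\ge0$ for every $t$. Let $\cF(t)=\limsup_N\cF_N(t)$. This is a bounded measurable function, and $\cF(0)=0$ by \eqref{le1}, \eqref{le2} and $h(\mu_\la|\la)=0$. By Gronwall's inequality it suffices to prove that
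\begin{equation}\label{gron}
\cF(t_1)\le C\int_0^{t_1}\cF(t)\,dt,\qquad 0<t_1\le t_* .
\end{equation}
Fix $t_1$ and let $\rho$ be Lebesgue measure on $[0,t_1]$. We work along a subsequence for which $\cF_N(t_1)\to\cF(t_1)$ and \eqref{sub} holds.

We apply Dynkin's formula to the first term of \eqref{FN} and sum by parts. For the Hamiltonian part we use \eqref{cons}. For the normal collisions we use $\sum_{v\in B_0}(\Gamma_0g_v-g_v)=0$, which produces the current
$$
I^i=\sum_{v\in B_0}v_i(\Gamma_0g_v-g_v).
$$
The flips contribute $-\si\la\cdot\Pi g$. Next, $\partial_t\Phi(\la)=-\partial_t\la\cdot w(\la)$. Also $\int_{\T^d}\partial_{y_i}\la\cdot j^i(\la)\,dy=0$, since $j^i$ is a gradient on the convex set $\cO$ by Proposition \ref{prop-eq}(ii). Combining these facts with \eqref{energy} and \eqref{prod}, we obtain
\begin{equation}\label{incr}
\cF_N(t_1)\le\int\Big(\Psi+\ga_N\sum_i\partial_{y_i}\la\cdot I^i\Big)dM_N-\frac\si{2N^d}\sum_x\int_0^{t_1}H(f^N_t|R_xf^N_t)\,dt+o(1),
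\end{equation}
where
$$
\Psi(t,y,z)=\partial_t\la\cdot(g-w(\la))+\sum_i\partial_{y_i}\la\cdot(J^i-j^i(\la))-\si\la\cdot\Pi g .
$$

Both $\Psi$ and $I^i$ are bounded by $C(1+\|z\|^2)$. By Lemma \ref{lm3}, $I^i$ is continuous $M$-almost everywhere and $\nu_{t,y}(I^i)=0$. So \eqref{defect} bounds the upper limit of the first integral in \eqref{incr} by $\int\Psi\,dM+C\fd$.

Relative entropy decreases on passing to marginals. Hence, for $\ell\le N$,
$$
\frac1{N^d}\sum_x\int_0^{t_1}H(f^N_t|R_xf^N_t)\,dt\ge H(M_N^\ell|R_0M^\ell_N).
$$
Letting $N\to\infty$ and then $\ell\to\infty$, we see that the lower limit of the left side is at least $H(M|R_0M)$. The flip of one momentum does not change $(t,y,\Theta)$. Let $\bar M$ be the distribution of these variables under $M$. The chain rule for relative entropy now gives
\begin{equation}\label{incr2}
\cF(t_1)\le\int\Xi\,d\bar M+C\fd,\qquad
\Xi:=\nu^\Theta_{t,y}(\Psi)-\frac\si2H(\nu^\Theta_{t,y}|R_0\nu^\Theta_{t,y}).
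\end{equation}

We claim that $\bar M$-almost everywhere
\begin{equation}\label{point}
\Xi\le Ch,\qquad h:=h(\nu^\Theta_{t,y}|\la(t,y)).
\end{equation}
Let $h_0>0$ be a small constant. If $h\ge h_0$, then \eqref{tal} gives $\Xi\le C(1+h)\le C(1+h_0^{-1})h$.

Suppose that $h<h_0$, and write $\la=\la(t,y)$. By \eqref{tal}, $\Theta=\nu^\Theta_{t,y}(\theta)$ is within $C\sqrt{h_0}$ of $\mu_\la(\theta)$. If $h_0$ is small, the parameters \eqref{Tu} therefore define a point $\la'$ in a small ball around $\la$. All these balls lie in a fixed compact subset of $\cO$. By Lemma \ref{lm4}, $\nu^\Theta_{t,y}=\mu_{\la'}$. Given the other variables, $p_0$ is then Gaussian with mean $u'\cdot a_0$ and variance $T'$, so
$$
H(\mu_{\la'}|R_0\mu_{\la'})=\frac2{T'}\,u'\cdot G(\la')u'=-2\la'\cdot\Pi w(\la').
$$
It follows that
$$
\Xi=\partial_t\la\cdot\big(w(\la')-w(\la)\big)+\sum_i\partial_{y_i}\la\cdot\big(j^i(\la')-j^i(\la)\big)+\si(\la'-\la)\cdot\Pi w(\la').
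$$
This smooth function of $\la'$ vanishes at $\la'=\la$. Since $\nabla w$ and $\nabla j^i$ are symmetric, its gradient there equals
$$
\partial_tw(\la)+\sum_i\partial_{y_i}j^i(\la)+\si\Pi w(\la),
$$
which is zero by \eqref{euler}. Hence $\Xi\le C|\la'-\la|^2$. On the other hand, by Proposition \ref{prop-eq}(ii) and (iii),
$$
h=\Phi(\la)-\Phi(\la')-\nabla\Phi(\la')\cdot(\la-\la')\ge c|\la'-\la|^2 .
$$
This proves \eqref{point}.

The entropy of a mixture is the average of the entropies, so $\int h\,d\bar M=\iint h(\nu_{t,y}|\la(t,y))\,dy\,dt$. From \eqref{incr2}, \eqref{point}, Lemma \ref{lm2} and Fatou's lemma we conclude that
$$
\cF(t_1)\le C\liminf_N\int_0^{t_1}\cF_N(t)\,dt\le C\int_0^{t_1}\cF(t)\,dt .
$$
This is \eqref{gron}. \qed

\subsection*{End of the proof of Theorem \ref{thm1}}

Fix $t$ and let $\rho$ be the unit mass at $t$. Along any subsequence satisfying \eqref{sub}, Proposition \ref{prop-main} and Lemma \ref{lm2} give $\fd=0$ and $h(\nu_{t,y}|\la(t,y))=0$ for almost every $y$. By \eqref{tal}, $\nu_{t,y}=\mu_{\la(t,y)}$. For fixed $\ell$, the expectation in \eqref{lln} is at most
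$$
\|\varphi\|_\infty\int\big|[F]_\ell-\mu_{\la(t,y)}(F)\big|\,dM_N+o(1),
$$
by the continuity of $\varphi$ and \eqref{energy}. By \eqref{defect} the integral converges to
$$
\int_{\T^d}\mu_{\la(t,y)}\big(\big|[F]_\ell-\mu_{\la(t,y)}(F)\big|\big)\,dy,
$$
and this tends to $0$ as $\ell\to\infty$ by Proposition \ref{prop-eq}(i). We have proved \eqref{lln}. Taking $F=g$ gives \eqref{le1} at time $t$, and then $\cF_N(t)\to0$ gives \eqref{le2}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec5}

In view of Theorem \ref{thm1}, we only need to study small solutions of \eqref{euler}. We first identify the linearized system and then use standard energy estimates.

\subsection{The linearized system}

The map $p\mapsto-p$ changes the sign of $u$ in $\mu_\la$. Hence $\cE$ and $j_P$ are even in $u$, while $\cP$ and $j_e$ are odd. Write $\la=(\beta,b)$. At $u=0$ the symmetry of $\nabla j^i$ gives $\partial_\beta j^i_{P^l}=\partial_{b_l}j^i_e=-T_*K_{il}$, that is, $\partial_Tj^i_{P^l}=K_{il}/T_*$. The linearization of \eqref{euler} at $(T_*,0)$ is therefore
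\begin{equation}\label{lin}
c_v\partial_t\vartheta+\nabla\cdot(Kv)=0,\qquad G\partial_tv+T_*^{-1}K^{\sf T}\nabla\vartheta=-\si Gv .
\end{equation}
With $Q=Kv$ this implies \eqref{mc2}.

Let $\la_*=(1/T_*,0)$ and $\phi=\la-\la_*$. Equation \eqref{euler} can be written as
$$
\nabla^2\Phi(\la)\,\partial_t\phi-\sum_i\nabla j^i(\la)\,\partial_{y_i}\phi=-\si\big(0,\,TG(\la)b\big).
$$
Fix an integer $n>d/2+2$ and let $\|\cdot\|_n$ be the norm of $H^n(\T^d)$. Put
$$
E=\sum_{|\alpha|\le n}\int_{\T^d}\partial^\alpha\phi\cdot\nabla^2\Phi(\la)\,\partial^\alpha\phi\,dy .
$$
As long as $\|\phi\|_n$ is small, the solution can be continued as a smooth one, $E$ is comparable to $\|\phi\|_n^2$, and the usual commutator estimates (\cite{maj}, Chapter 2) give
\begin{equation}\label{en}
\frac{dE}{dt}\le-c\si\|b\|_n^2+C\|\phi\|_n^3 .
\end{equation}
Thus the solution exists up to a time of order $1/\delta$, with $\|\phi\|_n\le C\delta$. It solves the linearized system with a forcing of size $O(\delta^2)$ in $H^{n-1}$. The linear energy estimate yields
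$$
(T,u)=(T_*+\delta\vartheta,\ \delta v)+O(\delta^2)
$$
uniformly on $[0,t_*]\times\T^d$, where $(\vartheta,v)$ solves \eqref{lin} with data $(\vartheta_0,v_0)$. Since $\mu_\la(p_0^2)=T+u\cdot Gu$ and $j_e=\delta Kv+O(\delta^2)$, part (i) follows from \eqref{lln}.

\subsection{Global solutions}

For part (ii) we use a compensating functional, as in \cite{sk}. Change $T_*$ by $O(\delta)$ so that $\cE(\la_*)$ equals the conserved quantity $\int\cE(\la)\,dy$. The matrix $K$ remains invertible. Since $c_v>0$ and $\cE$ is even in $b$, we have $|\int(\beta-1/T_*)\,dy|\le C\|\phi\|_n^2$. By Poincar\'e's inequality, for small $\|\phi\|_n$,
\begin{equation}\label{poin}
\|\phi\|_n\le C(\|b\|_n+\|\nabla\beta\|_{n-1}).
\end{equation}
Let $B=G^{-1}K^{\sf T}$. Rewriting \eqref{lin} in the variables $(\beta,b)$ and keeping the quadratic errors, we get
$$
\|\partial_tb+\si b+B\nabla\beta\|_{n-1}\le C\|\phi\|_n^2,\qquad\|\partial_t\beta\|_{n-1}\le C\|b\|_n+C\|\phi\|_n^2 .
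$$
Hence $E'=\langle b,B\nabla\beta\rangle_{H^{n-1}}$ satisfies, after an integration by parts,
$$
\frac{dE'}{dt}\le-\frac12\|B\nabla\beta\|_{n-1}^2+C\|b\|_n^2+C\|\phi\|_n^3 .
$$
For a small fixed $\epsilon>0$ the functional $E+\epsilon E'$ is comparable to $\|\phi\|_n^2$. Since $\si>0$ and $B$ is invertible, \eqref{en} and \eqref{poin} give
$$
\frac d{dt}(E+\epsilon E')\le-c\|\phi\|_n^2+C\|\phi\|_n^3 .
$$
For small $\delta$ the solution therefore stays small and is global. Theorem \ref{thm1} then applies on every bounded time interval. \qed

\appendix
\section{Proof of Proposition \ref{prop-eq}}\label{app}

Throughout, $\la$ ranges over a compact subset of $\cO$ and constants do not depend on $N$. We use two classical inequalities, see Chapters 5 and 9 of \cite{bgl}. If $\mu$ is a probability measure on $\R^n$ proportional to $e^{-W}dz$, with $\nabla^2W\ge cI$, then
\begin{equation}\label{lsi}
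\frac c2\,\mathcal W_2^2(\nu,\mu)\le H(\nu|\mu)\le\frac1{2c}\int\Big|\nabla\log\frac{d\nu}{d\mu}\Big|^2d\nu ,
\end{equation}
where $\mathcal W_2$ is the quadratic Wasserstein distance.

\subsection{Estimates on the torus}\label{appA1}

Here distances are periodic. Integration by parts gives $\mu^N_\la(z\cdot\nabla W^\la_N)=2N^d$. Using \eqref{coer}, the bound $|\nabla W_N^\la(0)|\le CN^{d/2}$ and translation invariance, we get $\mu^N_\la(|z_0|^2)\le C$. Gaussian concentration, a consequence of \eqref{lsi}, then bounds all moments of $z_0$.

Consider the diffusion $dZ=-\nabla W^\la_N(Z)dt+\sqrt2\,dB$ on $\Om_N$. Let $Y(t,t')$ be the propagator of the linear equation $\dot v=-\nabla^2W_N^\la(Z(t))v$. We claim that, for every $m$ and every path,
\begin{equation}\label{ct}
|Y_{xx'}(t,t')|\le C_me^{-c(t-t')/2}\langle x-x'\rangle^{-m}.
\end{equation}
By a1) and a3), the entries of the Hessian decay rapidly away from the diagonal, uniformly in $z$. Conjugate the Hessian by the weight $x\mapsto(1+\epsilon|x-x'|)^m$. By Schur's test it changes by at most $C_m\epsilon$ in operator norm, which is less than $c/2$ for small $\epsilon$. The energy estimate in the weighted norm gives \eqref{ct}.

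For the stationary diffusion we have the Helffer--Sj\"ostrand representation \cite{hs}
$$
{\rm Cov}_{\mu^N_\la}(F,F')=\int_0^\infty\E\big[\nabla F'(Z(t))\cdot Y(t,0)\nabla F(Z(0))\big]dt .
$$
Together with \eqref{ct} and the moment bounds, it shows that for regular $F,F'$
\begin{equation}\label{cov}
|{\rm Cov}_{\mu^N_\la}(F_x,F')|\le C_m\langle x\rangle^{-m},\qquad x\in\La_N .
\end{equation}

Now start the diffusion at $0$, with the same Brownian motion for all $\la$. Its difference from the stationary solution satisfies a linear equation with an averaged Hessian, to which \eqref{ct} applies. So all moments of $Z_x(t)$ are bounded, uniformly in $x$, $t$ and $N$. For a multi-index $\alpha\ne0$, the derivative $\partial_\la^\alpha Z$ solves the linearized equation with zero initial data and a source. The source at the site $x$ is a finite sum of terms
$$
(\partial_\la^{\alpha_0}\nabla^n\partial_xW^\la_N)(Z)\,[\partial_\la^{\alpha_1}Z,\dots,\partial_\la^{\alpha_n}Z],\qquad0<|\alpha_i|<|\alpha|\ \mbox{ for }1\le i\le n .
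$$
For $n=0$ such a term is at most $C(1+\|\tau_xZ\|)$. For $n\ge1$ it is a multilinear form whose coefficients have a summable deterministic bound. By \eqref{ct}, H\"older's inequality and induction on $|\alpha|$, all moments of $\partial^\alpha_\la Z_x(t)$ are uniformly bounded. Hence so are the $\la$-derivatives of $\E F(Z(t))$ for regular $F$. Letting $t\to\infty$ we conclude that
\begin{equation}\label{smooth}
\sup_N|\partial_\la^\alpha\mu^N_\la(F)|\le C_{\alpha,F}.
\end{equation}

\subsection{Proof of (i), (iii) and (iv)}

By the moment bounds the measures $\mu^N_\la$ are tight on $\Om$. Any limit point is homogeneous and satisfies \eqref{ibp}. Its momenta have the conditional law stated in (i), because this is so for every $N$.

Let $\nu$ be any homogeneous measure satisfying \eqref{ibp}. Then $\nu^\ell$ has the square integrable logarithmic derivatives $-\nu(\partial_xW^\la\,|\,z^\ell)$, $x\in\La_\ell$, and so it has a density. The logarithmic derivatives of $\mu^\ell_\la$ are $-\partial_xW^\la(z^\ell)$. By \eqref{lsi} and Jensen's inequality,
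\begin{equation}\label{fish}
H(\nu^\ell|\mu^\ell_\la)\le C\sum_{x\in\La_\ell}\nu\big(|\partial_xW^\la(z)-\partial_xW^\la(z^\ell)|^2\big)\le C\ell^{d-1}.
\end{equation}
The sum includes both derivatives at each site, and its terms decay rapidly with the distance from $x$ to the boundary.

For every homogeneous $\nu$, \eqref{per} gives
\begin{equation}\label{hl}
\ell^{-d}H(\nu^\ell|\mu^\ell_\la)=\la\cdot\nu(g)+\Phi_\ell(\la)-\ell^{-d}S(\nu^\ell)+O(1/\ell).
\end{equation}
Apply \eqref{fish} and \eqref{hl} to a limit point of $\mu_\la^N$. Since $\Phi_\ell(\la)$ is bounded by \eqref{coer}, it converges to a finite limit $\Phi(\la)$. Consequently the left side of \eqref{hl} tends to $h(\nu|\la)$ for every homogeneous $\nu$. In particular $h(\nu|\la)\ge0$, with equality if $\nu$ satisfies \eqref{ibp}.

For regular $F$ and $z,z'\in\Om_\ell$, \eqref{lip} gives
$$
|[F]_\ell(z)-[F]_\ell(z')|\le C\ell^{-d}\big(\ell^{d/2}+|z'|+|z-z'|\big)|z-z'| .
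$$
Integrate this against an optimal coupling of $\nu^\ell$ and $\mu^\ell_\la$, and use \eqref{lsi} and \eqref{per}. We obtain
\begin{equation}\label{tal2}
\limsup_\ell|\nu(F)-\mu^\ell_\la(F)|\le C_F\big(h(\nu|\la)^{1/2}+h(\nu|\la)\big).
\end{equation}
Thus any homogeneous solution of \eqref{ibp} satisfies $\nu(F)=\lim_\ell\mu^\ell_\la(F)$ for all regular $F$. These functions determine a measure. This proves (iv) and the convergence of $\mu^N_\la$, and then \eqref{tal2} gives (iii). The remaining assertions of (i) follow from \eqref{cov}, \eqref{smooth} and the identity $\nabla\Phi_N=-\mu^N_\la(g)$.

\subsection{Proof of (ii)}

The last identity gives $w=-\nabla\Phi$. Suppose that $v\cdot Gv=0$ for some $v\in\R^d$, so that $v\cdot a_0=0$ almost surely. By approximation, \eqref{ibp} holds for $F=v\cdot a_0$. It shows that all coefficients of this linear form vanish, and a3) forces $v=0$. So $G$ is positive definite.

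For $\bar v=(v_0,v)\in\R^{1+d}$ we have $\bar v\cdot\nabla^2\Phi_N\bar v=N^{-d}\,{\rm Var}(\sum_x\bar v\cdot g_x)$. Bounding this variance from below by the mean conditional variance given $q$, and letting $N\to\infty$, we get
$$
\bar v\cdot\nabla^2\Phi\,\bar v\ge\tfrac12v_0^2T^2+T\,(v_0u+v)\cdot G(v_0u+v).
$$
The right side is positive for $\bar v\neq0$.

The symmetry of $\nabla j^i$ follows by the usual argument for Onsager relations, cf.\ \cite{tv,spo}. Let $\omega_N=e^{2\pi\sqrt{-1}/N}$ and $\hat F=\sum_{x\in\La_N}\omega_N^{x_i}F_x$. Denote the components of $g$ and $J^i$ by $g^l$ and $J^{i,l}$, $0\le l\le d$. By \eqref{cons}, $A\hat g^l=(\omega_N-1)\hat J^{i,l}$. The measure $\mu^N_\la$ is invariant under the Hamiltonian flow, so
$$
(\omega_N-1)\,\mu^N_\la\big(\hat J^{i,l}\,\overline{\hat g^{l'}}\big)+(\overline{\omega_N}-1)\,\mu^N_\la\big(\hat g^l\,\overline{\hat J^{i,l'}}\big)=0 .
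$$
The transformed quantities have mean zero. Divide by $(\omega_N-1)N^d$ and use \eqref{cov} to get
$$
\sum_{x\in\La_N}{\rm Cov}_{\mu^N_\la}(J^{i,l},g^{l'}_x)-\sum_{x\in\La_N}{\rm Cov}_{\mu^N_\la}(J^{i,l'},g^l_x)=O(1/N).
$$
The two sums equal $-\partial_{\la_{l'}}\mu^N_\la(J^{i,l})$ and $-\partial_{\la_l}\mu^N_\la(J^{i,l'})$. Letting $N\to\infty$ and using (i) completes the proof. \qed

\end{document}
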